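\documentclass[11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{A short Lagrangian proof of the dichotomy for locally self-similar
solutions of the generalized SQG equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Bronzi, Guimar\~aes and Mondaini
\cite{BGM} on locally self-similar solutions of the inviscid generalized
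surface quasi-geostrophic equation in $\R^2$: under growth assumptions, the
profile either vanishes or has the $L^p$ growth dictated by scaling. The dyadic
decompositions and bootstrap arguments of the original proof are replaced by
one observation. If the profile is nonzero, then a set of particles of positive
area, on which the scalar does not vanish, stays in the self-similar ball until
the final time. This also gives stronger statements. If the velocity is no more
singular than in the SQG equation, no growth assumption is needed. In the
remaining cases, only the assumption on the gradient of the profile is needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider the generalized surface quasi-geostrophic equation (gSQG)
\begin{equation}\label{eq:gsqg}
\left\{\begin{array}{l}
\partial_t\theta+\bu\cdot\nabla\theta=0,\\[2pt]
\bu=-\nabla^\perp(-\Delta)^{-1+\frac{\beta}{2}}\theta,
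\end{array}\right.
\qquad x\in\R^2,\quad 0<t<T,
\end{equation}
for a scalar $\theta=\theta(x,t)$, with $\beta\in(0,2)$ and
$\nabla^\perp=(-\partial_2,\partial_1)$. The operator $(-\Delta)^{-1+\beta/2}$
acts by convolution with a multiple of $|x|^{-\beta}$
\cite[Section V.1]{Stein}, so the velocity is
\begin{equation}\label{eq:kernel}
\bu=C_\beta\,\mathrm{P.V.}\,K_\beta*\theta,
\qquad K_\beta(x)=\frac{x^\perp}{|x|^{2+\beta}}.
\end{equation}

The value $\beta=1$ gives the SQG equation, whose analogy with the 3D Euler
equations was developed in \cite{CMT}, and the endpoint $\beta=0$ corresponds
to the 2D Euler equations. The intermediate models were studied in \cite{CFMR},
and the more singular ones, $1<\beta<2$, in \cite{CCCGW}. Simulations such as
those in \cite{CFMR,SD} suggest that singularities may form in a self-similar
way, and it is natural to ask what the equation requires of such a scenario.

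A solution of \eqref{eq:gsqg} is \emph{locally self-similar} in the ball
$B_\rho(x_0)$, with scaling parameter $\alpha>-1$ and profile
$\Theta:\R^2\to\R$, if
\begin{equation}\label{eq:ss}
\theta(x,t)=(T-t)^{-\frac{1+\alpha-\beta}{1+\alpha}}\,
\Theta\bigg(\frac{x-x_0}{(T-t)^{\frac{1}{1+\alpha}}}\bigg)
\qquad\text{for } x\in B_\rho(x_0),\ 0<t<T.
\end{equation}
It is \emph{globally self-similar} if the same identity holds for all
$x\in\R^2$.

In the global case, Chae \cite{Chae} excluded nonzero profiles in
$L^{p_1}\cap L^{p_2}$, $p_1<p_2$, for general divergence-free transport
equations, by comparing the scaling with the norms conserved by the particle
flow. Cannone and Xue \cite{CX} obtained nonexistence results for the gSQG
equation from a local $L^p$ inequality for the profile. Outside the class of
solutions considered here, self-similar solutions of infinite energy have been
constructed; see \cite{GG,HQSW}.

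In the local case one must also control what crosses the boundary of the ball.
For the Euler equations this was done by Chae and Shvydkoy \cite{CS} and by
Bronzi and Shvydkoy \cite{BS}. The latter showed that, in a suitable class, a
nonzero profile must attain the growth rate permitted by energy conservation.
Xue \cite{Xue} proved an $L^p$ result of this kind for the SQG equation, and
Bronzi, Guimar\~aes and Mondaini \cite{BGM} extended it to all
$\beta\in(0,2)$. Their theorems assume polynomial bounds on the $L^r$ norm of
$\Theta$ over large balls, and also on that of $\nabla\Theta$ when $\beta>1$.
They confine $\alpha$ to an explicit interval and determine the $L^p$ growth of
any nonzero profile. The proof in \cite{BGM}, the only one we know of, treats
three ranges of $\alpha$. In two of them a local $L^p$ balance is estimated on
dyadic shells, and the resulting exponent is lowered repeatedly by
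interpolation until it becomes negative.

Here we prove these theorems directly, by following one small disc of particles
and showing that at least half of it never leaves the ball. No iteration is
involved, and all $\alpha$ and $p$ are treated at once. The parameter $\beta$
enters only through a short bound on the velocity. Along the way, the growth
assumption on $\Theta$ itself turns out to be unnecessary for the dichotomy.

The ingredients have clear precedents. The argument can be viewed as a
localization of Chae's use of the particle flow \cite{Chae}. Bounding the
measure of the set of escaping particles by integrating their speed and
applying Chebyshev's inequality is standard in the theory of regular Lagrangian
flows \cite{CDL,BC}; see \cite{HQSZ} for a recent use in the construction of
self-similar 2D Euler flows. From \cite{BGM} we take the derivation of the
upper bound from conservation of norms and, for $\beta>1$, the idea of moving
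the derivative in the velocity law onto $\theta$ and using Young's inequality.
What we add is the application of the escape estimate to a disc of the
self-similar size, which makes the bootstrap unnecessary.

Section~\ref{sec:results} states the results and compares them with
\cite{BGM}. Section~\ref{sec:proofs} contains their proofs, which use two
elementary lemmas established in Section~\ref{sec:aux}.

\section{Statements of the main results}\label{sec:results}

We write $B_L=B_L(0)$, and $|F|$ for the area of a set $F$. The notation
$A\lesssim B$ means $A\le CB$, where $C$ may depend on the solution and on the
fixed parameters but not on $L$ or $t$. We write $A\sim B$ if
$A\lesssim B\lesssim A$. Results of \cite{BGM} are numbered as in its arXiv
version. Our standing hypothesis is the following.
\begin{enumerate}[label=\textup{(H)}]
\item\label{H} The function $\theta\in\cC([0,T);H^s(\R^2))$, with $s>1+\beta$,
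solves \eqref{eq:gsqg} and satisfies \eqref{eq:ss} for some $x_0\in\R^2$,
$\rho>0$, $\alpha>-1$ and some profile $\Theta$.
\end{enumerate}
By \eqref{eq:ss} and Sobolev embedding, $\Theta$ is continuous, and
$\Theta\in\cC^1(\R^2)$ if $\beta>1$.

\subsection{The case $1<\beta<2$}

\begin{theorem}\label{thm:singular}
Let $\beta\in(1,2)$ and assume \ref{H}. Suppose that there are
$r\in[1,\infty)$ and $\gamma_1\in[0,r(\beta-1))$ such that
\begin{equation}\label{eq:grad}
\int_{B_L}|\nabla\Theta|^r\,dy\lesssim L^{\gamma_1}
\qquad\text{for all large }L.
\end{equation}
Then either $\Theta\equiv0$, or all of the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{i} $\alpha\le\beta-1$.
\item\label{ii} For every $p\in(0,\infty)$,
\begin{equation}\label{eq:growth}
\int_{B_L}|\Theta|^p\,dy\sim L^{2-p(1+\alpha-\beta)}
\qquad\text{for all large }L.
\end{equation}
\item\label{iii} If $q\in(0,\infty)$ and $\gamma_0\in\R$ are such that
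$\int_{B_L}|\Theta|^q\,dy\lesssim L^{\gamma_0}$ for all large $L$, then
$\alpha\ge\beta-1+\frac{2-\gamma_0}{q}$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{BGM}. That theorem fixes $p\ge1$ and assumes,
in addition to our hypotheses, that $\theta\in L^\infty(0,T;L^1)$, that
$r\ge p+1$, and that $\int_{B_L}|\Theta|^r\,dy\lesssim L^{\gamma_0}$ with
\[
0\le\gamma_0\le\gamma_1+r,\qquad
\gamma_0<\frac{(r-p)r}{p}\Big(\beta-1-\frac{\gamma_1}{r}\Big).
\]
It concludes that a nonzero profile satisfies \eqref{eq:growth} for that $p$
and can occur only if
\begin{equation}\label{eq:range}
\beta-1+\frac{2-\gamma_0}{r}\le\alpha\le\beta-1+\frac2p.
\end{equation}
These conclusions follow from \ref{i}, \ref{ii}, and \ref{iii} with $q=r$.

The bound in \ref{i} is attained. Any smooth, compactly supported radial
function equal to $1$ on $B_\rho$ is a stationary solution, and it satisfies
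\ref{H} with $\Theta\equiv1$ and $\alpha=\beta-1$.
\end{remark}

The next statement contains both parts of \cite[Corollary 2.3]{BGM}.

\begin{corollary}\label{cor:singular}
Let $\beta\in(1,2)$ and assume \ref{H}. Suppose that $\Theta\not\equiv0$ and
that $|\nabla\Theta(y)|\lesssim|y|^{\sigma}$ for large $|y|$, where
$0\le\sigma<\beta-1$. Then $\alpha\in[\beta-2-\sigma,\beta-1]$, the estimate
\eqref{eq:growth} holds for every $p\in(0,\infty)$, and $\Theta$ does not tend
to zero at infinity.
\end{corollary}

\subsection{The case $0<\beta\le1$}

In this range the dichotomy requires no growth assumption.

\begin{theorem}\label{thm:regular}
Let $\beta\in(0,1]$ and assume \ref{H}. Then either $\Theta\equiv0$, or
statements \ref{i}--\ref{iii} of Theorem~\ref{thm:singular} all hold.
\end{theorem}

\begin{remark}
In \cite[Theorem 2.4]{BGM}, which extends the result of \cite{Xue} for
$\beta=1$, a nonzero profile is shown to satisfy \eqref{eq:growth} and
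\eqref{eq:range} provided that $\int_{B_L}|\Theta|^r\,dy\lesssim L^{\gamma_0}$,
with $p\ge1$, $r\ge p+1$ and $0\le\gamma_0<\beta(r-p)$. Again this follows from
\ref{i}, \ref{ii}, and \ref{iii} with $q=r$.
\end{remark}

Together with \ref{ii}, the following contains \cite[Corollary 2.6]{BGM}.

\begin{corollary}\label{cor:regular}
Let $\beta\in(0,1]$, assume \ref{H}, and suppose that $\Theta\not\equiv0$. Then
$\Theta$ does not tend to zero at infinity. If
$|\Theta(y)|\lesssim|y|^\sigma$ for large $|y|$, where $\sigma\ge0$, then
$\alpha\in[\beta-1-\sigma,\beta-1]$.
\end{corollary}

\section{Proofs}\label{sec:proofs}

We begin with the idea. After rescaling, \eqref{eq:growth} says that
$\int_{B_\rho(x_0)}|\theta(x,t)|^p\,dx$ is bounded above and away from zero as
$t\to T$. The upper bound holds because $\theta$ is bounded. For the lower
bound, note that at a late time a nonzero profile provides a small disc near
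$x_0$ on which $\theta$ does not vanish. On average, the particles of this disc
travel only a short distance inside the ball in the time that remains. Hence
most of them never leave it, and they keep both their area and their values of
$\theta$.

From now on we take $x_0=0$ and set
\[
\ell(t)=(T-t)^{\frac{1}{1+\alpha}},\qquad \kappa=\beta-1-\alpha,
\]
so that $\ell(t)\to0$ as $t\to T$, and \eqref{eq:ss} reads
\begin{equation}\label{eq:ss2}
\theta(x,t)=\ell(t)^\kappa\,\Theta\big(x/\ell(t)\big),\qquad x\in B_\rho.
\end{equation}

\subsection{Proof of Theorems \ref{thm:singular} and \ref{thm:regular}}

Suppose that $\Theta\not\equiv0$. By continuity, there are a disc $D$ and a
number $m>0$ such that $|\Theta|\ge m$ on $D$. Fix $p\in(0,\infty)$. Changing
variables in \eqref{eq:ss2} gives
\begin{equation}\label{eq:scaling}
\int_{B_L}|\Theta|^p\,dy
=\Big(\frac{L}{\rho}\Big)^{2+p\kappa}\int_{B_\rho}|\theta(x,t)|^p\,dx,
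\qquad L=\frac{\rho}{\ell(t)},
\end{equation}
and every large $L$ arises in this way from a time $t$ close to $T$.

\medskip\noindent\textbf{Step 1: upper bounds.}
By Lemma~\ref{lem:flow}, $|\theta|\le\|\theta(0)\|_{L^\infty}$. So
\eqref{eq:scaling} gives the upper bound in \eqref{eq:growth}. Moreover,
evaluating \eqref{eq:ss2} at a point of $\ell(t)D$ shows that
$m\,\ell(t)^\kappa\le\|\theta(0)\|_{L^\infty}$ for all $t$ close to $T$. Hence
$\kappa\ge0$, which is \ref{i}.

\medskip\noindent\textbf{Step 2: half of a small disc stays in the ball.}
Let $t_0$ be close to $T$, and put $\ell_0=\ell(t_0)$ and $E=\ell_0D$. Then
$E\subset B_{\rho/4}$ and $|E|=\ell_0^2|D|$. Let $X_t$ be the area-preserving
flow of $\bu$ starting at time $t_0$ (Lemma~\ref{lem:flow}), and let
\[
d(a)=\int_{t_0}^T|\bu(X_t(a),t)|\,\mathbf{1}_{B_{\rho/2}}(X_t(a))\,dt
\]
be the distance that the particle $a$ travels inside $B_{\rho/2}$. We apply
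Lemma~\ref{lem:velocity}, with the exponents $r\ge1$ and $\varepsilon>0$ that
it provides, to the sets $F=X_t(E)\cap B_{\rho/2}$. These have area at most
$|E|$, so
\begin{align*}
\frac1{|E|}\int_E d(a)\,da
&=\frac1{|E|}\int_{t_0}^T\int_{X_t(E)\cap B_{\rho/2}}|\bu(x,t)|\,dx\,dt\\
&\lesssim (T-t_0)+|E|^{-\frac1r}\int_{t_0}^T
\frac{\ell(t)^{\frac2r+\varepsilon}}{T-t}\,dt
\;\lesssim\;(T-t_0)+\ell_0^{\varepsilon},
\end{align*}
with constants independent of $t_0$. In the last step we used that the time
integral is a constant multiple of $\ell_0^{2/r+\varepsilon}$, and that
$|E|=\ell_0^2|D|$.

Now fix $t_0$ so close to $T$ that this average is at most $\rho/8$. By
Chebyshev's inequality, the set $G=\{a\in E: d(a)<\rho/4\}$ has area
$|G|\ge|E|/2$. A particle starting in $B_{\rho/4}$ must travel at least
$\rho/4$ inside $B_{\rho/2}$ before it first leaves $B_{\rho/2}$. Therefore
\[
X_t(G)\subset B_{\rho/2}\qquad\text{for all }t\in[t_0,T).
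\]

\medskip\noindent\textbf{Step 3: lower bounds.}
The flow preserves area and transports $\theta$, and
$|\theta(\cdot,t_0)|\ge m\ell_0^\kappa$ on $E$ by \eqref{eq:ss2}. Thus, for all
$t\in[t_0,T)$,
\[
\int_{B_\rho}|\theta(x,t)|^p\,dx
\ge\int_{X_t(G)}|\theta(x,t)|^p\,dx
=\int_G|\theta(a,t_0)|^p\,da
\ge\tfrac12\,|E|\,(m\ell_0^\kappa)^p.
\]
The right-hand side is positive and independent of $t$, so \eqref{eq:scaling}
gives the lower bound in \eqref{eq:growth}. This proves \ref{ii}. Finally,
under the assumption in \ref{iii}, taking $p=q$ in \ref{ii} yields
$2+q\kappa\le\gamma_0$, that is, $\alpha\ge\beta-1+(2-\gamma_0)/q$. \qed

\subsection{Proof of Corollaries \ref{cor:singular} and \ref{cor:regular}}

In Corollary~\ref{cor:singular}, condition \eqref{eq:grad} holds with
$\gamma_1=\sigma r+2$, and this is less than $r(\beta-1)$ for large $r$. So
\ref{i}--\ref{iii} hold in the setting of both corollaries. By \ref{i} and
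\ref{ii} we have $\int_{B_L}|\Theta|\,dy\gtrsim L^2$, so $\Theta$ cannot tend
to zero at infinity. If $|\Theta(y)|\lesssim|y|^\mu$ for large $|y|$, with
$\mu\ge0$, then \ref{iii} with $q=1$ and $\gamma_0=2+\mu$ gives
$\alpha\ge\beta-1-\mu$. In Corollary~\ref{cor:regular} we take $\mu=\sigma$. In
Corollary~\ref{cor:singular}, integrating $\nabla\Theta$ along rays allows us
to take $\mu=1+\sigma$. \qed

\section{Auxiliary results}\label{sec:aux}

The first lemma records the standard fact that $\theta$ is carried by an
area-preserving flow.

\begin{lemma}\label{lem:flow}
Let $\beta\in(0,2)$, and let $\theta\in\cC([0,T);H^s(\R^2))$, $s>1+\beta$,
solve \eqref{eq:gsqg}. For each $t_0\in[0,T)$, the problem
\[
\partial_tX_t(a)=\bu(X_t(a),t),\qquad X_{t_0}(a)=a,
\]
defines area-preserving $\cC^1$ diffeomorphisms $X_t$ of $\R^2$, $t_0\le t<T$,
and $\theta(X_t(a),t)=\theta(a,t_0)$. In particular,
$\|\theta(t)\|_{L^q}=\|\theta(0)\|_{L^q}<\infty$ for $2\le q\le\infty$.
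\end{lemma}

\begin{proof}
Since $|\widehat\bu|=|\xi|^{\beta-1}|\widehat\theta|$, the Cauchy--Schwarz
inequality gives
\[
\int_{\R^2}(1+|\xi|)\,|\widehat\bu|\,d\xi\lesssim\|\theta\|_{H^s}
\Big(\int_{\R^2}|\xi|^{2\beta-2}(1+|\xi|)^{2-2s}\,d\xi\Big)^{1/2}.
\]
The last integral is finite because $\beta>0$ and $s>1+\beta$. Hence $\bu$ and
$\nabla\bu$ are continuous and bounded on $\R^2\times[0,T']$ for each $T'<T$.
So the flow exists and is $\cC^1$, and it preserves area because
$\nabla\cdot\bu=0$.

For $\varphi\in\cC_c^\infty(\R^2)$, the function $\eta=\varphi\circ X_t^{-1}$
is $\cC^1$, has compact support in $x$, and solves
$\partial_t\eta+\bu\cdot\nabla\eta=0$. Testing \eqref{eq:gsqg} with $\eta$
shows that $\int\theta\eta\,dx=\int\theta(X_t(a),t)\varphi(a)\,da$ does not
depend on $t$. Since $\varphi$ is arbitrary and $\theta$ is continuous,
$\theta(X_t(a),t)=\theta(a,t_0)$. The last assertion follows by taking $t_0=0$,
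as $H^s\subset L^2\cap L^\infty$.
\end{proof}

The second lemma bounds the velocity in the self-similar ball. It is the only
place where \eqref{eq:grad} is used. We keep the notation of
Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:velocity}
Under the hypotheses of Theorem~\ref{thm:singular} or of
Theorem~\ref{thm:regular}, there are $r\in[1,\infty)$ and $\varepsilon>0$ such
that, for all $t$ close to $T$ and all measurable $F\subset B_{\rho/2}$,
\begin{equation}\label{eq:velocity}
\int_F|\bu(x,t)|\,dx\lesssim
|F|+|F|^{1-\frac1r}\,\frac{\ell(t)^{\frac2r+\varepsilon}}{T-t},
\end{equation}
with a constant independent of $F$ and $t$.
\end{lemma}

\begin{proof}
We use throughout that $\theta(t)$ is bounded in $L^q$, $2\le q\le\infty$,
uniformly in $t$ (Lemma~\ref{lem:flow}), and that $T-t=\ell(t)^{1+\alpha}$.

If $\beta<1$, then $K_\beta$ belongs to $L^1(B_1)$ and to
$L^2(\R^2\setminus B_1)$. By \eqref{eq:kernel},
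$\|\bu(t)\|_{L^\infty}\lesssim\|\theta(t)\|_{L^\infty}+\|\theta(t)\|_{L^2}\lesssim1$,
so \eqref{eq:velocity} holds with any $r$ and $\varepsilon$.

If $\beta=1$, then up to sign the components of $\bu$ are Riesz transforms of
$\theta$, and these are bounded on $L^r(\R^2)$ for $1<r<\infty$
\cite[Chapters II--III]{Stein}. Choose $r\ge2$ so large that
$\varepsilon=1+\alpha-2/r>0$. Then
$\|\bu(t)\|_{L^r}\lesssim1=\ell(t)^{2/r+\varepsilon}/(T-t)$, and
\eqref{eq:velocity} follows from H\"older's inequality.

If $\beta>1$, take $r$ from \eqref{eq:grad} and put
$\varepsilon=\beta-1-\gamma_1/r>0$. We have $\bu=g*\nabla^\perp\theta$, where
$g$ is a constant multiple of $|x|^{-\beta}$. Choose
$\chi\in\cC_c^\infty(B_{\rho/2})$ equal to $1$ near the origin, and write
$\bu=\bv+\bw$ with
\[
\bv=(\chi g)*\nabla^\perp\theta,\qquad
\bw=\nabla^\perp\big((1-\chi)g\big)*\theta.
\]
Here we integrated by parts in $\bw$, which is allowed because $(1-\chi)g$ and
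$\theta(t)$ belong to $H^1$. The Cauchy--Schwarz inequality gives
$\|\bw(t)\|_{L^\infty}\lesssim\|\theta(t)\|_{L^2}\lesssim1$. The kernel
$\chi g$ is supported in $B_{\rho/2}$, and it is integrable because $\beta<2$.
Thus, by Young's inequality, \eqref{eq:ss2} and \eqref{eq:grad}, with
$\ell=\ell(t)$,
\[
\|\bv(t)\|_{L^r(B_{\rho/2})}
\lesssim\|\nabla\theta(t)\|_{L^r(B_\rho)}
=\ell^{\kappa-1+\frac2r}\,\|\nabla\Theta\|_{L^r(B_{\rho/\ell})}
\lesssim\ell^{\kappa-1+\frac{2-\gamma_1}{r}}
=\frac{\ell^{\frac2r+\varepsilon}}{T-t},
\]
since $\kappa-1-\gamma_1/r=\varepsilon-(1+\alpha)$. H\"older's inequality now
gives \eqref{eq:velocity}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} F.~Bouchut and G.~Crippa, Lagrangian flows for vector fields with
gradient given by a singular integral, \emph{J. Hyperbolic Differ. Equ.} 10
(2013), 235--282; arXiv:1208.6374.

\bibitem{BGM} A.~Bronzi, R.~Guimar\~aes and C.~Mondaini, On the locally
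self-similar blowup for the generalized SQG equation, \emph{J. Differential
Equations} 415 (2025), 266--302; arXiv:2401.10496.

\bibitem{BS} A.~Bronzi and R.~Shvydkoy, On the energy behavior of locally
self-similar blowup for the Euler equation, \emph{Indiana Univ. Math. J.} 64
(2015), 1291--1302.

\bibitem{CX} M.~Cannone and L.~Xue, Remarks on self-similar solutions for the
surface quasi-geostrophic equation and its generalization, \emph{Proc. Amer.
Math. Soc.} 143 (2015), 2613--2622.

\bibitem{Chae} D.~Chae, Nonexistence of self-similar singularities for the 3D
incompressible Euler equations, \emph{Comm. Math. Phys.} 273 (2007), 203--215.

\bibitem{CCCGW} D.~Chae, P.~Constantin, D.~C\'ordoba, F.~Gancedo and J.~Wu,
Generalized surface quasi-geostrophic equations with singular velocities,
\emph{Comm. Pure Appl. Math.} 65 (2012), 1037--1066.

\bibitem{CS} D.~Chae and R.~Shvydkoy, On formation of a locally self-similar
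collapse in the incompressible Euler equations, \emph{Arch. Ration. Mech.
Anal.} 209 (2013), 999--1017.

\bibitem{CMT} P.~Constantin, A.~J.~Majda and E.~Tabak, Formation of strong
fronts in the 2-D quasigeostrophic thermal active scalar, \emph{Nonlinearity} 7
(1994), 1495--1533.

\bibitem{CFMR} D.~C\'ordoba, M.~A.~Fontelos, A.~M.~Mancho and J.~L.~Rodrigo,
Evidence of singularities for a family of contour dynamics equations,
\emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 5949--5952.

\bibitem{CDL} G.~Crippa and C.~De~Lellis, Estimates and regularity results for
the DiPerna--Lions flow, \emph{J. Reine Angew. Math.} 616 (2008), 15--46.

\bibitem{GG} C.~Garc\'ia and J.~G\'omez-Serrano, Self-similar spirals for the
generalized surface quasi-geostrophic equations, \emph{J. Eur. Math. Soc.} 28
(2026), 4239--4320.

\bibitem{HQSW} T.~Y.~Hou, X.~Qin, Y.~Sire and Y.~Wu, Self-similar blow-up
profile for the one-dimensional reduction of generalized SQG with infinite
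energy, arXiv:2603.11301 (2026).

\bibitem{HQSZ} T.~Y.~Hou, X.~Qin, P.~Song and W.~Zhang, Self-similar solutions
of the 2D incompressible Euler equations via a Lagrangian construction,
arXiv:2610.25783 (2026).

\bibitem{SD} R.~K.~Scott and D.~G.~Dritschel, Numerical simulation of a
self-similar cascade of filament instabilities in the surface quasigeostrophic
system, \emph{Phys. Rev. Lett.} 112 (2014), 144505.

\bibitem{Stein} E.~M.~Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.

\bibitem{Xue} L.~Xue, On the locally self-similar solution of the surface
quasi-geostrophic equation with decaying or non-decaying profiles,
\emph{J. Differential Equations} 261 (2016), 5590--5608.

\end{thebibliography}

\end{document}
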